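\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1}: }
\newcommand{\setx}{\mathcal X}
\newcommand{\sett}{\mathcal T}
\newcommand{\setg}{\mathcal G}
\newcommand{\setk}{\mathcal K}

\begin{document}

\title{The Maximal Zero-free Intervals $(1,\xi_k)$\\ of Flow Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\xi_k$ be the largest number in $(1,2]$ such that no bridgeless graph with at most $k$ vertices of degree greater than $3$ has a flow root in $(1,\xi_k)$. Dong reduced the computation of $\xi_k$ to a search through a finite family of graphs and carried it out for $k\le 5$. We determine $\xi_k$ for every $k$, by one equation which is read off from the binary expansion of $k-1$, and we find all graphs which attain it. The sequence $\xi_2,\xi_3,\ldots$ is strictly decreasing, and
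$$
\xi_k=\frac{32}{27}+\frac{32\pi^2}{81(\log_2k)^2}+O\left(\frac1{(\log k)^3}\right).
$$
As applications, we find the least chromatic root greater than $1$ among graphs of any given order, and we prove a conjecture of Perrett on the chromatic roots of minor-closed classes.
\end{abstract}

\section{Introduction}

Graphs are finite and undirected, and loops and parallel edges are allowed except in Section~\ref{sec7}. We write $F(G,\lambda)$ and $P(G,\lambda)$ for the flow polynomial and the chromatic polynomial of $G$, and call their roots {\it flow roots} and {\it chromatic roots}. The set of vertices of $G$ of degree at least $4$ is denoted by $W(G)$. Let $\Psi_k$ consist of the connected bridgeless graphs with $|W(G)|\le k$, and let $\xi_k$ be the largest number in $(1,2]$ for which $(1,\xi_k)$ contains no flow root of a graph in $\Psi_k$.

Jackson~\cite{jac1} proved that no chromatic root lies in $(1,32/27]$ and that $32/27$ is best possible. Wakelin~\cite{wak} obtained the same interval for flow roots. By planar duality, these results give $\xi_k\to 32/27$. Jackson~\cite{jac3} also showed that $\xi_1=2$.

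Dong~\cite{dong} reduced the determination of each $\xi_k$ to a finite problem. For an edge $e=uv$ of $G$, form $G(e)$ by deleting $e$ and joining a new vertex to each of $u$ and $v$ by two edges. Let $\Theta_2$ consist of the graph $Z_3$ made of three parallel edges, and put $\Theta_{k+1}=\{G(e):G\in\Theta_k,\ e\in E(G)\}$. Dong proved that $\xi_k$ is the least flow root in $(1,2]$ of the graphs in $\Theta_k$, and by listing these graphs he found $\xi_2=2$, $\xi_3=1.430\cdots$, $\xi_4=1.361\cdots$ and $\xi_5=1.317\cdots$. The same values appear in the survey~\cite{survey}, and we know of no later work which identifies the extremal graphs or the rate of convergence. (The conjecture on real-rooted flow polynomials made in~\cite{dong} has been proved by Zhang and Dong~\cite{zd}.)

Our first purpose is to determine $\xi_k$ for all $k$. For $x>0$, put
$$
f_x(t)=\frac{x+t}{1-t}\quad\mbox{for } 0\le t<1,\qquad f_x(t)=\infty\quad\mbox{for }1\le t\le\infty .
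$$
Given $k\ge2$, write
\begin{equation}\label{binary}
k-1=2^d+j,\qquad j=\sum_{0\le i<d}j_i2^i,\qquad j_i\in\{0,1\}.
\end{equation}

\begin{theo}\label{main1}
Let $k\ge2$. For $x>0$, define $y_0=z_0=x$ and
$$
y_{i+1}=f_x(y_i^2)\quad(i\ge0),\qquad z_{i+1}=f_x(z_i\,y_{i+2j_i})\quad(0\le i<d).
$$
Then $\xi_k-1$ is the unique positive solution $x$ of $y_d^2z_d=x$. Moreover, $\xi_{k+1}<\xi_k$.
\end{theo}

We also describe the extremal graphs. A {\it network} is a connected graph with an unordered pair of distinct vertices, its {\it terminals}. A {\it parallel composition} of two disjoint networks is obtained by identifying their pairs of terminals, in either way. A {\it series composition} is obtained by identifying one terminal of each, and the other two become the new terminals.

Let $Y_0$ and $Y'_0$ be single edges. Form $Y_{i+1}$ from two copies of $Y_i$, and (for $i<d$) form $Y'_{i+1}$ from $Y'_i$ and $Y_{i+2j_i}$, using parallel composition for even $i$ and series composition for odd $i$. Let $\setx_k$ be the set of all graphs that arise as a parallel composition of $Y_{d+1}$ and $Y'_d$. These graphs differ only by Whitney twists, so they have the same cycle matroid.

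A {\it link} is a network whose terminals can be separated by deleting one edge. An {\it inflation} of a graph $X$ is obtained by replacing every edge of $X$ by a link having the ends of that edge as terminals. A single edge is a link, so $X$ is an inflation of itself.

\begin{theo}\label{main2}
Let $k\ge3$ and $G\in\Psi_k$. Then $F(G,\xi_k)=0$ if and only if $G$ is an inflation of a graph in $\setx_k$.
\end{theo}

\begin{theo}\label{main3}
As $k\to\infty$,
$$
\xi_k=\frac{32}{27}+\frac{32\pi^2}{81\,(\log_2k+O(1))^2}.
$$
\end{theo}

In Section~\ref{sec3} we encode the graphs in $\Theta_k$ by cubic trees. The three theorems are then proved in Sections~\ref{sec4}, \ref{sec5} and~\ref{sec6}. The map $f_x$ is a normalization of the usual series and parallel reductions. Two steps of $t\mapsto f_x(t^2)$ correspond to the diamond map, whose fixed points were used by Jackson and Sokal~\cite{js} to explain the number $32/27$. The idea of finding an extremal tree by exchanging branches comes from work on other invariants, such as that of Heuberger and Wagner~\cite{hw} and of Andriantiana, Razanajatovo Misanantenaina and Wagner~\cite{arw}. Here only branches of equal parity may be exchanged, and the quantity to be minimized is a root, so we give the whole argument.

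Our second purpose concerns chromatic roots. In Section~\ref{sec7} we show that the least chromatic root greater than $1$ of a graph of order $n\ge3$ is $\xi_{\lceil n/2\rceil}$. We also prove the conjecture of Perrett~\cite{per} that the chromatic roots of a minor-closed class come arbitrarily close to $32/27$ only if the class contains all generalized triangles.

\section{Some known results on flow polynomials}\label{sec2}

Throughout the paper, $x=\lambda-1$. For distinct vertices $u,v$ of $H$, the graphs $H+uv$ and $H+2uv$ have one and two new edges joining $u$ and $v$, and $H/uv$ is obtained by identifying $u$ and $v$ and keeping all edges. The flow polynomial is identically zero precisely for graphs with a bridge. It is multiplicative over blocks, and $F(G,\lambda)=F(G/e,\lambda)-F(G-e,\lambda)$ when $e$ is not a loop.

For a network $H$ with terminals $u,v$, put
$$
\alpha(H)=F(H,\lambda),\qquad \beta(H)=F(H+uv,\lambda)/x .
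$$
Thus $F(H/uv,\lambda)=\alpha(H)+x\beta(H)$. The following identities are found in~\cite{jac3} and~\cite[Section 2]{dong}. We recall the proof, since we use them for networks which may have bridges.

\begin{lem}\label{sp}
Let $H_1,H_2$ be networks, $\alpha_i=\alpha(H_i)$ and $\beta_i=\beta(H_i)$.
\begin{enumerate}
\item A series composition $H$ of $H_1,H_2$ has $\alpha(H)=\alpha_1\alpha_2$ and $\beta(H)=\beta_1\beta_2$.
\item A parallel composition $H$ of $H_1,H_2$ has $\alpha(H)=\alpha_1\alpha_2+x\beta_1\beta_2$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to take $\lambda$ prime. Consider nowhere-zero $\mathbb Z_\lambda$-valued functions on the oriented edges of a network which are conserved at all non-terminal vertices and carry a net amount $t$ between the terminals. There are $\alpha$ of them for $t=0$ and, by scaling, $\beta$ of them for each $t\ne0$. Both parts follow.
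\end{proof}

As in~\cite{dong}, a connected graph is {\it non-separable} if it has no cut-vertex and is either loopless or a single loop. Let $b(G)$ be the number of blocks of $G$ that have an edge, where each loop counts as a block. For connected $G$, put
$$
Q(G,\lambda)=(-1)^{|E(G)|-|V(G)|+b(G)-1}F(G,\lambda).
$$
If $|V(G)|\ge3$, both $G$ and $G-e$ are non-separable, and $b(G/e)$ is odd, then
\begin{equation}\label{dc}
Q(G,\lambda)=Q(G/e,\lambda)+Q(G-e,\lambda).
\end{equation}

\begin{theo}[\cite{wak}]\label{wakelin}
If $G$ is connected and bridgeless, then $Q(G,\lambda)>0$ for $1<\lambda\le32/27$.
\end{theo}

\begin{theo}[{\cite[Theorem 4.2]{dong}}]\label{dong1}
For $k\ge2$, $\xi_k$ is the least number in $(1,2]$ which is a flow root of a graph in $\Theta_k$.
\end{theo}

\begin{theo}[{\cite[Theorem 4.1]{dong}}]\label{dong2}
A non-separable graph $G$ with $k\ge2$ vertices lies in $\Theta_k$ if and only if it has the following three properties:
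\begin{enumerate}
\item[\rm(a)] $G-e$ is non-separable for all $e\in E(G)$;
\item[\rm(b)] $b(G/e)$ is even for all $e\in E(G)$;
\item[\rm(c)] whenever $G$ is the union of edge-disjoint subgraphs $G_1,G_2$, each with at least two edges, which share exactly two vertices $u,v$, we have
$b(G_1/uv)\equiv b(G_1)-1\equiv b(G_2)\pmod 2$.
\end{enumerate}
\end{theo}

\begin{lem}[{\cite[Lemma 4.1]{dong}}]\label{dong3}
Let $u$ be a vertex of degree at most $3$ in a non-separable graph $G$ with at least three vertices. If $G-e$ is non-separable for all edges $e$ at $u$, then so is $G/e$ for all edges $e$ at $u$.
\end{lem}

\section{Cubic trees and the graphs in $\Theta_k$}\label{sec3}

A {\it binary tree} is either a single vertex $\bullet$, or a tree $[A,B]$ in which a new root is joined to the roots of binary trees $A$ and $B$. We identify $[A,B]$ with $[B,A]$. A {\it subtree} consists of a vertex and all its descendants. Let $\ell(B)$ and $h(B)$ be the least and the greatest depth of a leaf of $B$. We call $B$ {\it even} ({\it odd}) if all its leaves have even (odd) depth. The complete binary trees are $U_0=\bullet$ and $U_{i+1}=[U_i,U_i]$. To {\it expand} a leaf is to replace it by $U_2$.

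A {\it cubic tree} is a tree with at least four vertices in which every non-leaf, or {\it inner vertex}, has degree $3$. Deleting an edge of a cubic tree $T$ leaves two binary trees $A,B$, rooted at the ends of the edge. They are {\it complementary branches} of $T$, and we write $T=\langle A,B\rangle$ and $B=\bar A$. A branch $A$ is {\it proper} if $\bar A\neq\bullet$. The {\it branches at} an inner vertex $c$ are the three components of $T-c$. So the proper branches are exactly the branches at inner vertices.

Let $\sett_k$ be the set of cubic trees with $3(k-1)$ leaves in which any two leaves are at even distance. Every branch of such a tree is even or odd, and complementary branches have opposite parity.

For an even or odd binary tree $B$, we define the networks {\it of shape} $B$. A network of shape $\bullet$ is a single edge. A network of shape $B=[B_1,B_2]$ is a composition of networks of shapes $B_1$ and $B_2$, in parallel if $B$ is odd and in series if $B$ is even. A graph {\it of shape} $T=\langle A,B\rangle\in\sett_k$ is a parallel composition of networks of shapes $A$ and $B$.

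The last notion does not depend on the chosen edge of $T$. Indeed, take an inner end of that edge and three networks whose shapes are the branches at this vertex. The graph is their parallel composition if the branches are even, and is obtained by placing them on the three sides of a triangle if the branches are odd. Both descriptions are symmetric in the three branches.

\begin{lem}\label{shape}
For $k\ge2$, $\Theta_k$ is the set of graphs with a shape in $\sett_k$.
\end{lem}

\begin{proof}
We have $\sett_2=\{K_{1,3}\}$, and the only graph of this shape is $Z_3$. The edges of a graph $G$ of shape $T$ correspond to the leaves of $T$, and passing from $G$ to $G(e)$ corresponds to expanding the leaf $e$. So it suffices to show that every $T\in\sett_k$ with $k\ge3$ has a branch $U_2$. Let $u_0u_1u_2u_3\cdots$ be a longest path, whose length is at least $4$. No neighbour of $u_2$ is a leaf, by parity. Hence the component of $T-u_2u_3$ containing $u_2$ is $U_2$.
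\end{proof}

For every binary tree $B$, define polynomials $N_B,D_B$ in $x$ by $N_\bullet=x$, $D_\bullet=1$ and
\begin{equation}\label{ND}
N_{[A,B]}=xD_AD_B+N_AN_B,\qquad D_{[A,B]}=D_AD_B-N_AN_B .
\end{equation}
If $A,B,C$ are the branches at an inner vertex of a cubic tree $T$, put
\begin{equation}\label{R}
R_T=xD_AD_BD_C-N_AN_BN_C .
\end{equation}
For $S=[A,B]$ we have $N_S+D_S=\lambda D_AD_B$ and $N_S-xD_S=\lambda N_AN_B$. Therefore
$$
\lambda R_T=xD_SD_C+x(N_SD_C+D_SN_C)-N_SN_C .
$$
This is symmetric in the complementary branches $S$ and $C$, so $R_T$ does not depend on the inner vertex. Taking $C=\bullet$ in (\ref{R}) gives
\begin{equation}\label{leaf}
R_T=xD_S\quad\mbox{if }T=\langle S,\bullet\rangle .
\end{equation}

\begin{lem}\label{FR}
If $G$ has shape $T\in\sett_k$, then $R_T(\lambda-1)=\pm\lambda^iF(G,\lambda)$ for some integer $i$.
\end{lem}

\begin{proof}
For a network, let $\gamma=\alpha+x\beta$ and $\delta=\beta-\alpha$, so that $\lambda\alpha=\gamma-x\delta$ and $\lambda\beta=\gamma+\delta$. For a series composition, Lemma~\ref{sp} gives
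$$
(\gamma,\delta)=(x\beta_1\beta_2+\alpha_1\alpha_2,\ \beta_1\beta_2-\alpha_1\alpha_2).
$$
For a parallel composition $H$, we have $\gamma=F(H/uv,\lambda)=\gamma_1\gamma_2$. By Lemma~\ref{sp}(ii), $x\delta=\gamma-\lambda\alpha=-x\delta_1\delta_2$, and so
$$
-\lambda\,(-\alpha,\beta)=(x\delta_1\delta_2+\gamma_1\gamma_2,\ \delta_1\delta_2-\gamma_1\gamma_2).
$$
A single edge has $(\gamma,\delta)=(x,1)$. Comparing with (\ref{ND}), we obtain the following by induction. For a network of shape $B$, and up to a common factor $\pm\lambda^i$, the pair $(N_B,D_B)$ equals $(\gamma,\delta)$ if $B$ is even and $(-\alpha,\beta)$ if $B$ is odd.

Now write $T=\langle S,\bullet\rangle$. Then $S$ is odd and $G=H+uv$ for a network $H$ of shape $S$. Thus $F(G,\lambda)=x\beta(H)$, and (\ref{leaf}) completes the proof.
\end{proof}

For $x>0$, define the {\it value} $\nu(B)=\nu_x(B)\in[x,\infty]$ of a binary tree by
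$$
\nu(\bullet)=x,\qquad \nu([A,B])=f_x(\nu(A)\nu(B)).
$$
The following facts are immediate by induction.
\begin{enumerate}
\item[(V1)] $\nu(B)$ is finite if and only if $D_{B'}(x)>0$ for every subtree $B'$ of $B$. In that case $\nu(B)=N_B(x)/D_B(x)$, and so $N_B(x)>0$.
\item[(V2)] Replacing a leaf of $B$ by a tree other than $\bullet$ does not decrease $\nu(B)$, and strictly increases it if it is finite.
\item[(V3)] $\nu_x(B)/x$ is a non-decreasing function of $x$.
\end{enumerate}
For (V3), note that $f_x(st)/x=(1+s\cdot t/x)/(1-st)$ when $st<1$.

\begin{lem}\label{root}
Let $A,B,C$ be the branches at an inner vertex of a cubic tree $T$.
\begin{enumerate}
\item $R_T$ has a least positive root $x_T\le1$, and $R_T>0$ on $(0,x_T)$.
\item Every proper branch of $T$ has finite value at $x_T$.
\item For $x>0$, the difference $\nu_x(A)\nu_x(B)\nu_x(C)-x$ has the same sign as $x-x_T$.
\item If $T'$ is obtained from $T$ by expanding a leaf, then $x_{T'}<x_T$.
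\end{enumerate}
\end{lem}

\begin{proof}
Every branch $S$ has $N_S(0)=0$ and $D_S(0)=1$. Also $T$ has a branch $U_1$, and $D_{U_1}=1-x^2$. Hence there is a least $x_0\in(0,1]$ at which $D_S$ vanishes for some branch $S$. On $(0,x_0]$ all $D_S$ are non-negative, so all $N_S$ are positive by (\ref{ND}) and induction.

If $S$ is proper, then $[S,S']$ is a branch for some branch $S'$. Thus $D_SD_{S'}\ge N_SN_{S'}>0$ at $x_0$, and $D_S(x_0)>0$. If $S$ is not proper, then $R_T=xD_S$ by (\ref{leaf}). So (i) holds with $x_T=x_0$. Subtrees of proper branches are proper branches, so (V1) gives (ii).

By (ii) and (\ref{R}), the function $\nu_x(A)\nu_x(B)\nu_x(C)/x$ equals $1$ at $x_T$. By (V3), it is $x^2$ times a non-decreasing function. This proves (iii), and (iv) follows from (iii) and (V2).
\end{proof}

Theorem~\ref{dong1} and Lemmas~\ref{shape}--\ref{root} give
\begin{equation}\label{min}
\xi_k=1+\min\{x_T:T\in\sett_k\}\qquad(k\ge2).
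\end{equation}

\section{The value of $\xi_k$}\label{sec4}

Call $T\in\sett_k$ {\it extremal} if $x_T=\xi_k-1$. In the next two lemmas $T$ is extremal, and all polynomials and values are evaluated at $x=x_T$. Two vertex-disjoint branches of the same parity are not complementary. Hence both are proper, and their values are finite.

\begin{lem}\label{exchange}
Let $A=[A_1,A_2]$ and $B=[B_1,B_2]$ be disjoint branches of $T$ of the same parity. If $\nu(A)\ge\nu(B)$, then $\nu(A_r)\ge\nu(B_s)$ for all $r,s\in\{1,2\}$.
\end{lem}

\begin{proof}
Put $p=\nu(A_1)\nu(A_2)$, $q=\nu(B_1)\nu(B_2)$ and $M=D_{A_1}D_{A_2}D_{B_1}D_{B_2}$. Then $p\ge q>0$ and $M>0$.

The tree $A$ is a subtree of $\bar B$. By (\ref{ND}), $(N_{\bar B},D_{\bar B})=L(N_A,D_A)$ for a linear map $L$ which depends only on $x$ and on the part of $T$ outside $A$ and $B$. Also
$$
(N_A,D_A)=D_{A_1}D_{A_2}\big((x,1)+p\,(1,-1)\big).
$$
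Write $L(x,1)=(n_0,d_0)$ and $L(1,-1)=(n_1,d_1)$. Applying (\ref{R}) at the root of $B$, we get
\begin{equation}\label{bilinear}
R_T=M\big(x(d_0+d_1p)-q(n_0+n_1p)\big).
\end{equation}
Here $n_0=N_C$, where $C$ is obtained from $\bar B$ by replacing $A$ by a leaf. As $B\ne\bullet$, the branch $\bar B$ is proper. Hence $\nu(C)\le\nu(\bar B)<\infty$ by (V2), and $n_0>0$ by (V1). With $K=pq$, it follows that
$$
\psi(t)=xd_0-n_1K+xd_1t-n_0K/t
$$
is strictly concave on $(0,\infty)$. Moreover $M\psi(p)=R_T=0$.

Now put any two of $A_1,A_2,B_1,B_2$ below the root of $A$, and the other two below the root of $B$. These four trees have the same parity, so the resulting tree $T'$ lies in $\sett_k$. The quantities $L,M,K$ are unchanged, so (\ref{bilinear}) gives $R_{T'}=M\psi(p')$, where $p'$ is the product of the values of the two chosen trees. Since $x\le x_{T'}$, Lemma~\ref{root}(i) gives $\psi(p')\ge0$.

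Thus $p$ minimizes $\psi$ among the six products $p'$. By strict concavity, $p$ is the largest or the smallest of them. If it is the largest, then $p\ge\nu(A_{3-r})\nu(B_s)$, that is, $\nu(A_r)\ge\nu(B_s)$ for all $r,s$. If it is the smallest, then $\nu(A_r)\le\nu(B_s)$ for all $r,s$, and $p\ge q$ forces the four values to be equal.
\end{proof}

\begin{lem}\label{depth}
Let $A$ and $B$ be disjoint branches of $T$ of the same parity. If $\nu(A)\ge\nu(B)$, then $\ell(A)\ge h(B)$. In particular, we always have $\ell(A)\ge h(B)$ or $\ell(B)\ge h(A)$.
\end{lem}

\begin{proof}
We use induction on $h(B)$, the case $B=\bullet$ being trivial. If $B=[B_1,B_2]$, then $\nu(A)\ge\nu(B)>x$, so $A$ has the form $[A_1,A_2]$. By Lemma~\ref{exchange} and induction, $\ell(A_r)\ge h(B_s)$ for all $r,s$. Hence $\ell(A)\ge h(B)$.
\end{proof}

Draw $U_m$ in the plane, and for $0\le i\le2^m$ let $U_{m,i}$ be obtained by expanding its $i$ leftmost leaves. Then $U_{m,0}=U_m$, $U_{m,2^m}=U_{m+2}$, and
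\begin{equation}\label{Urec}
U_{m+1,i}=[U_{m,i},U_m],\qquad U_{m+1,2^m+i}=[U_{m+2},U_{m,i}]\qquad(0\le i\le2^m).
\end{equation}
With $d$ and $j$ as in (\ref{binary}), put
$$
T_k=\langle U_{d+1},U_{d,j}\rangle .
$$
By (\ref{Urec}), $\setx_k$ is the set of graphs of shape $T_k$.

\begin{theo}\label{unique}
For $k\ge2$, $T_k$ is the only extremal tree in $\sett_k$. Hence a graph $G\in\Theta_k$ has $F(G,\xi_k)=0$ if and only if $G\in\setx_k$.
\end{theo}

\begin{proof}
The case $k=2$ is trivial. Let $k\ge3$ and let $T$ be extremal. Its diameter is $2m+4$ for some $m\ge0$. Let $A,B,C$ be the branches at its centre, with $h(A)=h(B)=m+1\ge h(C)$. By Lemma~\ref{depth} we may assume that $\ell(A)\ge h(B)$, so $A=U_{m+1}=[U_m,U_m]$.

\claim{1} $\bar A$ is obtained from $U_m$ by expanding some of its leaves.

The branch $\bar A=[B,C]$ has height $m+2$. It is disjoint from a subtree $U_m$ of $A$ and has the same parity. Since $\ell(U_m)<h(\bar A)$, Lemma~\ref{depth} gives $\ell(\bar A)\ge m$. So every leaf of $\bar A$ has depth $m$ or $m+2$, which proves the claim.

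\claim{2} If a branch $S$ of $T$ is obtained from $U_n$ by expanding $i$ of its leaves, then $S=U_{n,i}$.

This is clear for $n=0$. For $n\ge1$, Lemma~\ref{depth} lets us write $S=[S_1,S_2]$ with $\ell(S_1)\ge h(S_2)$. Both numbers lie in $\{n-1,n+1\}$, so $S_1=U_{n+1}$ or $S_2=U_{n-1}$. The claim follows from (\ref{Urec}) and the induction hypothesis, applied to the other subtree.

\medskip
By the two claims, $T=\langle U_{m+1},U_{m,i}\rangle$ for some $i\le2^m$. This tree has $3(2^m+i)$ leaves, so $k-1=2^m+i$. If $i<2^m$, then $(d,j)=(m,i)$ and $T=T_k$. If $i=2^m$, then $(d,j)=(m+1,0)$ and $T=\langle U_{m+1},U_{m+2}\rangle=T_k$. The last assertion follows from (\ref{min}) and Lemmas~\ref{shape} and~\ref{FR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorem~\ref{unique}, $\xi_k-1=x_{T_k}$. The branches of $T_k$ at the root of $U_{d+1}$ are $U_d$, $U_d$ and $U_{d,j}$. Their values are $y_d$, $y_d$ and $z_d$, by (\ref{Urec}). So the first assertion is Lemma~\ref{root}(iii). Expanding a leaf of $T_k$ gives a tree in $\sett_{k+1}$, and hence $\xi_{k+1}<\xi_k$ by Lemma~\ref{root}(iv).
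\end{proof}

For example, when $k=3$ we have $y_1=z_1=x/(1-x)$, and the equation becomes $x^2=(1-x)^3$. This is the equation $\lambda^3-5\lambda^2+10\lambda-7=0$ of~\cite{dong}. Some further values, truncated to three decimal places, are as follows.
$$
\begin{array}{c|cccccccc}
k&3&4&5&6&7&8&9&17\\ \hline
\xi_k&1.430&1.361&1.317&1.306&1.289&1.282&1.271&1.247
\end{array}
$$

\section{Graphs having $\xi_k$ as a flow root}\label{sec5}

In this section we pass from $\Theta_k$ to the whole of $\Psi_k$. We use the reductions of~\cite[Sections 3 and 4]{dong}, and the strict inequality $\xi_k<\xi_{k-1}$ allows us to decide the cases of equality in them.

\begin{proof}[Proof of Theorem~\ref{main2}]
A link $L$ has a bridge, so $\alpha(L)=0$. By Lemma~\ref{sp}(ii), replacing a non-bridge edge by $L$ multiplies the flow polynomial by $\beta(L)$. So $\xi_k$ is a flow root of every inflation of a graph in $\setx_k$, by Theorem~\ref{unique}.

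For the converse, evaluate all polynomials at $\lambda=\xi_k$ and omit the argument. Theorem~\ref{wakelin}, continuity and $\xi_k<\xi_{k-1}$ give
\begin{equation}\label{signs}
Q(H)\ge0\ \mbox{ for }H\in\Psi_k,\qquad Q(H)>0\ \mbox{ for }H\in\Psi_{k-1}.
\end{equation}
Below, an inflation means an inflation of a graph in $\setx_k$. Suppose that $G\in\Psi_k$ has $F(G)=0$ but is not an inflation, and choose $G$ with as few edges as possible. Put $W=W(G)$. By (\ref{signs}), $|W|=k\ge3$.

\claim{1} $G$ is non-separable.

Otherwise some block $H\neq G$ has $F(H)=0$. As $H\in\Psi_k$, it is an inflation. Attaching a connected graph at one vertex of a link gives a link, so $G$ is an inflation, a contradiction.

\claim{2} $G-e$ is non-separable for every edge $e$.

Suppose that this fails for $e=u_1u_2$. By Claim 1, $G-e$ is a series composition of networks $H_1,H_2$, where $H_i$ has terminals $u_i$ and $v$. Put $G_i=H_i+u_iv$. Lemma~\ref{sp}(i) gives the polynomial identity $xF(G,\lambda)=F(G_1,\lambda)F(G_2,\lambda)$. So both $G_i$ are bridgeless, and we may assume that $F(G_1)=0$.

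The graph $G_1$ has fewer edges than $G$, and no vertex has larger degree in $G_1$ than in $G$. Hence $G_1$ is an inflation. Now $G$ arises from $G_1$ by replacing the new edge $u_1v$ by the link formed by $e$ and $H_2$. Replacing an edge of a link by a link gives a link, so $G$ is an inflation, a contradiction.

\claim{3} $V(G)=W$.

Otherwise there is an edge $e=ua$ with $u\notin W$ and $a\in W$. By Claim 2 and Lemma~\ref{dong3}, both $G-e$ and $G/e$ are non-separable, and each has at least three vertices. Give the contracted vertex the name $a$. Then $W(G-e)\subseteq W=W(G/e)$, so both graphs lie in $\Psi_k$. By (\ref{dc}) and (\ref{signs}), $F(G-e)=F(G/e)=0$. Thus $G-e$ and $G/e$ are inflations of graphs $X$ and $X'$ in $\setx_k$, respectively. For $k\ge3$, each graph in $\Theta_k$ has $k$ vertices, $3(k-1)$ edges and minimum degree at least $4$. Hence $V(X)=V(X')=W$.

For $w\in W$ and $H\in\{G-e,G,G/e\}$, let $\kappa_H(w)$ be the least size of an edge-cut of $H$ separating $w$ from $W\setminus\{w\}$. By the definition of a link,
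$$
d_X(w)=\kappa_{G-e}(w)\le\kappa_G(w)\le\kappa_{G/e}(w)=d_{X'}(w).
$$
As $X$ and $X'$ have the same degree sum, equality holds throughout. In particular, $\kappa_G(a)=d_X(a)$.

The vertex $u$ is a non-terminal vertex of one of the links $L$ which make up $G-e$. If $a$ is not a terminal of $L$, then $e$ extends through $L$ to a path from $a$ to $W\setminus\{a\}$ which uses no edge of the links at $a$. If $a$ is a terminal of $L$, then $L+e$ is not a link, because $G$ is not an inflation. So $L+e$ has two edge-disjoint paths between its terminals, by Menger's theorem. In both cases $G$ has $d_X(a)+1$ edge-disjoint paths from $a$ to $W\setminus\{a\}$, a contradiction.

\claim{4} $G\in\Theta_k$.

By Claim 3, $G$ has $k$ vertices. We check the conditions of Theorem~\ref{dong2}. Condition (a) is Claim 2. If $b(G/e)$ were odd, then (\ref{dc}) and (\ref{signs}) would give $Q(G)>0$, as $G/e\in\Psi_{k-1}$. So (b) holds.

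Let $G_1,G_2,u,v$ be as in (c). As $G$ is non-separable and $G_i$ has an edge, $G_i$ is connected and $G_i+uv$ is non-separable. The same reasoning in $G-e$ shows that $G_i-e$ is connected for each edge $e$ of $G_i$, so $G_i$ is bridgeless. Put
$$
\sigma_i=(-1)^{|E(G_i)|-|V(G_i)|},\qquad a_i=\sigma_i\alpha(G_i),\qquad c_i=-\sigma_i\beta(G_i).
$$
By Lemma~\ref{sp}(ii) and (\ref{signs}),
\begin{align*}
Q(G_i)&=(-1)^{b(G_i)-1}a_i\ge0, & Q(G_i+uv)&=xc_i\ge0,\\
Q(G_i/uv)&=(-1)^{b(G_i/uv)}(a_i-xc_i)>0, & Q(G_i+2uv)&=x\big(a_i+(1-x)c_i\big)\ge0 .
\end{align*}
The strict inequality shows that $(a_i,c_i)\ne(0,0)$. The two inequalities on the right then give $a_i+c_i>0$. Also $|V(G_1)|+|V(G_2)|=k+2<2k$, so some $G_i$ has fewer than $k$ vertices. Hence
\begin{equation}\label{oneside}
a_1c_1\ne0\quad\mbox{or}\quad a_2c_2\ne0 .
\end{equation}
By Lemma~\ref{sp}(ii), the equation $F(G)=0$ reads
$$
0=a_1a_2+xc_1c_2=(a_1-xc_1)a_2+xc_1(a_2+c_2).
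$$
If $b(G_1)+b(G_2)$ is even, both terms of the first sum are non-negative, so $a_1a_2=c_1c_2=0$. With (\ref{oneside}), this gives $(a_i,c_i)=(0,0)$ for some $i$, which is impossible. If $b(G_1/uv)+b(G_2)$ is odd, both terms of the second sum are non-negative, so $a_2=c_1=0$, contrary to (\ref{oneside}). Thus (c) holds, and Claim 4 is proved.

\medskip
By Claim 4 and Theorem~\ref{unique}, $G\in\setx_k$. This contradicts the choice of $G$.
\end{proof}

\section{How fast $\xi_k$ tends to $32/27$}\label{sec6}

Write $x=5/27+\varepsilon$. For $0\le t<1$, let
\begin{equation}\label{Delta}
\Delta(t)=f_x(t^2)-t=\frac{\varepsilon+(t-1/3)^2(t+5/3)}{1-t^2}.
\end{equation}
Then $y_{i+1}=y_i+\Delta(y_i)$ as long as $y_i<1$. For small $\varepsilon$ the sequence moves slowly near $1/3$, and we count its steps by the usual comparison with an integral.

\begin{proof}[Proof of Theorem~\ref{main3}]
As $\xi_k$ is monotone in $k$, it suffices to treat $k=2^d+1$. Let $x=\xi_k-1$. Then $\varepsilon>0$ by Theorem~\ref{wakelin}. Since $j=0$, we have $z_d=y_d$, and Theorem~\ref{main1} and (\ref{Delta}) give
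$$
x=y_0<y_1<\cdots<y_d=x^{1/3}\le1 .
$$
Each step is at least $\varepsilon$, so $\varepsilon\le1/d$. Take $d$ so large that $x\le1/4$. Then $y_0\le1/4$, $y_d>1/2$, and $y_0,\ldots,y_d$ lie in $J=[5/27,2/3]$. All implied constants below are absolute.

On $J$, the functions $\Delta,\Delta',\Delta''$ are uniformly bounded. By (\ref{Delta}), $\Delta(t)\ge\varepsilon+(t-1/3)^2$ and $\Delta'(t)=O(\varepsilon+|t-1/3|)$, so $\Delta'(t)^2=O(\Delta(t))$. Moreover $1+\Delta'(t)=2\lambda t/(1-t^2)^2>1/3$.

Put $\delta_i=\Delta(y_i)$, and $r_i(s)=\Delta(y_i+s\delta_i)/\delta_i$ for $i<d$ and $0\le s\le1$. By the mean value theorem, $r_i(s)$ is bounded and exceeds $1/3$. By Taylor's theorem, $r_i(s)=1+s\Delta'(y_i)+O(\delta_i)$. It follows that
$$
1/r_i(s)=1-s\Delta'(y_i)+O(\delta_i),\qquad \ln r_i(1)=\Delta'(y_i)+O(\delta_i).
$$
Hence
$$
\int_{y_i}^{y_{i+1}}\frac{dt}{\Delta(t)}=\int_0^1\frac{ds}{r_i(s)}
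=1-\frac12\ln\frac{\delta_{i+1}}{\delta_i}+O(\delta_i).
$$
Now $\sum_{i<d}\delta_i<1$, and $\delta_0,\delta_d$ are bounded and at least $1/144$. Summing over $i<d$ gives
\begin{equation}\label{int1}
\int_{y_0}^{y_d}\frac{dt}{\Delta(t)}=d+O(1).
\end{equation}

Substitute $s=(t-1/3)\sqrt{t+5/3}$, which has positive derivative on $J$. Then $(1-t^2)\,dt=g(s)\,ds$, where $g(s)=\frac23(1-t)\sqrt{t+5/3}$ is smooth and independent of $\varepsilon$, and $g(0)=4\sqrt2/9$. The new limits $s_0<0<s_1$ are bounded, and bounded away from $0$. So the integral in (\ref{int1}) equals
$$
\int_{s_0}^{s_1}\frac{g(0)+g'(0)s+O(s^2)}{\varepsilon+s^2}\,ds
=\frac{\pi g(0)}{\sqrt\varepsilon}+\frac{g'(0)}2\ln\frac{\varepsilon+s_1^2}{\varepsilon+s_0^2}+O(1)
=\frac{4\sqrt2\,\pi}{9\sqrt\varepsilon}+O(1).
$$
Therefore $\varepsilon=32\pi^2/\big(81(d+O(1))^2\big)$, as required.
\end{proof}

\section{Chromatic roots}\label{sec7}

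In this section we consider chromatic roots of simple graphs. For a class $\setg$, let $\omega(\setg)$ be the infimum of the real chromatic roots greater than $1$ of its members, with $\omega(\setg)=2$ if there are none. The class $\setk$ of {\it generalized triangles}~\cite{jac1} is generated from $K_3$ by repeatedly replacing an edge by two internally disjoint paths of length $2$.

\begin{theo}[Dong and Koh~\cite{dk}; see also {\cite[Theorem 1.3]{per}}]\label{dongkoh}
If $\setg$ is minor-closed, then $\omega(\setg)=\omega(\setg\cap\setk)$.
\end{theo}

Define networks {\it of dual shape} $B$ by interchanging series and parallel in the definition of networks of shape $B$. A graph of dual shape $\langle A,B\rangle$ is a parallel composition of networks of dual shapes $A$ and $B$. As in Lemma~\ref{shape}, the generalized triangles of order $2k-1$ are the graphs with a dual shape in $\sett_k$. The graph $K_3$ is the plane dual of $Z_3$, and the operation generating $\setk$ is dual to $G\mapsto G(e)$. So a graph $H$ of dual shape $T$ has a plane dual $G$ of shape $T$, and $P(H,\lambda)=\lambda F(G,\lambda)$. By Lemma~\ref{FR}, the least chromatic root of $H$ greater than $1$ is $1+x_T$.

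Applying Theorem~\ref{dongkoh} and (\ref{min}) to the class of graphs of order at most $n$, we obtain the following result, whose value is given explicitly by Theorem~\ref{main1}.

\begin{cor}
For $n\ge3$, the least chromatic root greater than $1$ among all graphs of order $n$ is $\xi_{\lceil n/2\rceil}$.\hfill$\Box$
\end{cor}

Perrett~\cite[Conjecture 1.1]{per} conjectured that a minor-closed class $\setg$ has $\omega(\setg)>32/27$ if and only if $\setk\not\subseteq\setg$. He determined $\omega(\setg)$ for three classes which meet $\setk$ in an infinite proper subset. We prove the conjecture in a quantitative form. Let $Y_m^*$ be the network of dual shape $U_m$. It has an automorphism interchanging its terminals.

\begin{theo}\label{perrett}
Let $\setg$ be minor-closed. If $Y_m^*\notin\setg$, where $m\ge1$, then
$$
\omega(\setg)\ge\frac{32}{27}+\frac1{(27m)^2}.
$$
Consequently, $\omega(\setg)>32/27$ if and only if $\setk\not\subseteq\setg$.
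\end{theo}

\begin{proof}
For networks, write $H\preceq H'$ if $H$ is a minor of $H'$ with the terminals corresponding. Each part of a composition $H'$ is such a minor of $H'$: delete the other part in the parallel case, and contract it in the series case. In particular, $Y_i^*\preceq Y_{i+1}^*$.

Define the {\it rank} of an even or odd binary tree as follows. Let $\rho(\bullet)=0$. Let $\rho([A,B])=i+1$ if $\rho(A)=\rho(B)=i$ and $A,B$ have the parity of $i$, and let $\rho([A,B])=\max\{\rho(A),\rho(B)\}$ otherwise. Only $\bullet$ has rank $0$.

\claim{1} A network $H$ of dual shape $B$ satisfies $Y^*_{\rho(B)}\preceq H\preceq Y^*_{h(B)}$.

If $B_1,B_2$ have the parity of $i$, then $[B_1,B_2]$ and $U_{i+1}$ call for the same kind of composition. Both relations follow from this by induction, since $B$ has the parity of $h(B)$.

\medskip
Let $\varepsilon=(27m)^{-2}$ and $x=5/27+\varepsilon$, and put
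$$
t_i=\frac13-\frac1{27(i+1)}\quad(i\ge0),\qquad
\delta_i=\frac{t_i-t_{i-1}}4=\frac1{108\,i(i+1)}\quad(i\ge1).
$$
For $1\le i\le m$ and $t_{i-1}\le t\le t_i$, formula (\ref{Delta}) gives
\begin{equation}\label{step}
f_x(t^2)-t\le\frac98\cdot\frac3{(27i)^2}=\frac1{216\,i^2}\le\delta_i .
\end{equation}

\claim{2} If $\rho(B)=i\le m$, then $\nu(B)\le t_i$. If moreover $B$ does not have the parity of $i$, then $\nu(B)\le t_i-\delta_i$.

We use induction on the size of $B$. We have $\nu(\bullet)=x<8/27=t_0$. Let $B=[B_1,B_2]$, so that $i\ge1$.

Suppose that $B$ does not have the parity of $i$. Then $B_1,B_2$ do, so they cannot both have rank $i$. Thus $\nu(B_1)\nu(B_2)\le t_{i-1}t_i\le(t_i-2\delta_i)^2$, and (\ref{step}) gives $\nu(B)\le t_i-\delta_i$.

Suppose that $B$ has the parity of $i$. Then $B_1,B_2$ do not, so each has value at most $t_i-\delta_i$, whether its rank is $i$ or smaller. Now (\ref{step}) gives $\nu(B)\le t_i$. So Claim 2 holds.

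\medskip
Let $H\in\setg\cap\setk$ have dual shape $T$, and let $A,B,C$ be the branches at an inner vertex of $T$. As $Y_m^*\notin\setg$, their ranks are less than $m$ by Claim 1. By Claim 2, $\nu(A)\nu(B)\nu(C)<1/27<x$, and so $x<x_T$ by Lemma~\ref{root}(iii). Theorem~\ref{dongkoh} now gives the stated bound.

By Claim 1, every generalized triangle is a minor of the parallel composition $Y^*_{i+1}$ of two copies of $Y_i^*$, for all large odd $i$. Hence $\setk\not\subseteq\setg$ implies that $Y_m^*\notin\setg$ for some $m$, and then $\omega(\setg)>32/27$. If $\setk\subseteq\setg$, then $\omega(\setg)=\omega(\setk)=32/27$ by Theorems~\ref{dongkoh} and~\ref{main3}.
\end{proof}

\noindent{\bf Remark}: The order $m^{-2}$ in Theorem~\ref{perrett} is best possible. For $m\ge3$, let $\setg$ be the class of proper minors of $Y_m^*$. It contains the parallel composition of $Y^*_{m-2}$ and $Y^*_{m-3}$, which has dual shape $T_k$ for $k=2^{m-3}+1$. So $\omega(\setg)\le\xi_k=32/27+O(m^{-2})$ by Theorem~\ref{main3}.

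\begin{thebibliography}{99}

\bibitem{arw} E.O.D. Andriantiana, V. Razanajatovo Misanantenaina and S. Wagner, Extremal trees with fixed degree sequence, {\it Electron. J. Combin.} {\bf 28}(1) (2021), P1.1; arXiv:2008.00722.

\bibitem{dong} F.M. Dong, On zero-free intervals of flow polynomials, {\it J. Combin. Theory Ser. B} {\bf 111} (2015), 181--200; arXiv:1403.1916. (Results are numbered as in the arXiv version.)

\bibitem{survey} F.M. Dong, A survey on the study of real zeros of flow polynomials, {\it J. Graph Theory} {\bf 92} (2019), 361--376.

\bibitem{dk} F.M. Dong and K.M. Koh, On zero-free intervals in $(1,2)$ of chromatic polynomials of some families of graphs, {\it SIAM J. Discrete Math.} {\bf 24} (2010), 370--378.

\bibitem{hw} C. Heuberger and S. Wagner, Maximizing the number of independent subsets over trees with bounded degree, {\it J. Graph Theory} {\bf 58} (2008), 49--68.

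\bibitem{jac1} B. Jackson, A zero-free interval for chromatic polynomials of graphs, {\it Combin. Probab. Comput.} {\bf 2} (1993), 325--336.

\bibitem{jac3} B. Jackson, A zero-free interval for flow polynomials of near-cubic graphs, {\it Combin. Probab. Comput.} {\bf 16} (2007), 85--108.

\bibitem{js} B. Jackson and A.D. Sokal, Zero-free regions for multivariate Tutte polynomials (alias Potts-model partition functions) of graphs and matroids, {\it J. Combin. Theory Ser. B} {\bf 99} (2009), 869--903.

\bibitem{per} T. Perrett, Chromatic roots and minor-closed families of graphs, {\it SIAM J. Discrete Math.} {\bf 30} (2016), 1883--1897; arXiv:1603.08255.

\bibitem{wak} C.D. Wakelin, {\it Chromatic Polynomials}, Ph.D. thesis, University of Nottingham, 1994.

\bibitem{zd} M. Zhang and F.M. Dong, Real-rooted flow polynomials have only integral roots, preprint (2026), arXiv:2608.19780.

\end{thebibliography}

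\end{document}
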